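\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\vc#1{{\bar #1}}
\def\id{\mathrm{id}}

\begin{document}
\title{On non-lengthenable shortened-$1$-perfect-like codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider unrestricted codes that have the parameters
$(n=(q^m-q)/(q-1),q^{n-m},3)_q$ of a shortened Hamming code but cannot be
lengthened to a $1$-perfect code. Shi, Wu, and Krotov found such codes for
$q=4$, $m\ge3$, conjectured their existence for all prime powers $q>4$, and
posed the cases $q=3$ and $m=2$ as open problems. Firstly, we prove the
conjecture for all $m\ge3$ and construct ternary examples for all $m\ge4$.
These codes have a stronger property: no code with the same parameters lies at
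distance $2$ from them. Secondly, we give an example with $m=2$. It is a
$(9,9^7,3)_9$ MDS code, and its alphabet is the smallest possible.
\end{abstract}

\section{Introduction}

Fixing one position of a $q$-ary $1$-perfect code gives a code with parameters
\begin{equation}\label{eq:par}
 (n,q^{n-m},3)_q,\qquad n=\frac{q^m-q}{q-1}.
\end{equation}
This paper is about the converse: for which $q$ and $m$ do all codes with
parameters~\eqref{eq:par} arise in this way? We begin with a short account of
what is known.

Binary Hamming codes remain optimal after one, two, or three
shortenings~\cite{BB}, and Etzion and Vardy~\cite{EV} asked whether all codes
with the resulting parameters come from $1$-perfect codes. For one shortening,
Blackmore~\cite{Bla} proved that they do. For two shortenings, the question is
equivalent to the bipartiteness of a certain graph~\cite{Kro}. Counterexamples
of length $13$ are due to \"Osterg{\aa}rd and Pottonen~\cite{OP}, and infinite
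series for two and three shortenings were given in~\cite{KOP}.

For $q>2$, the optimality of the parameters~\eqref{eq:par} was stated
in~\cite{BHOS} and proved by Shi, Wu, and Krotov~\cite{SWK}, whose work is the
closest to ours. They exhibited a partition of the quaternary space of length
$4$ into MDS codes that cannot be lengthened simultaneously. With the
concatenation construction of Romanov~\cite{Rom}, it gives non-lengthenable
codes for $q=4$ and all $m\ge3$ \cite[Theorem~IV.3]{SWK}. They conjectured the
same for every prime power $q>4$ and singled out two further cases, $q=3$ and
$m=2$, without predicting the answer \cite[Section~V]{SWK}. For $q=3$, a
partition of the required kind does not exist in length $3$. For $m=2$,
concatenation is not applicable, and all codes with $q\le8$ are lengthenable,
by the classification in~\cite{KKO} and the computation in
\cite[Section~IV-C]{SWK}. To our knowledge, no example with $q\ne4$ or with
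$m=2$ has been found since.

We prove the conjecture and show that non-lengthenable codes also exist in both
of the other cases. The first main result, Theorem~\ref{th:main}, provides such
codes for
\[
 \text{all prime powers $q\ge3$ and all $m\ge3$, except possibly }(q,m)=(3,3).
\]
So, among the prime powers, Blackmore's theorem holds only for $q=2$. A
lengthening of a code $C$ needs $q-1$ more codes with the same parameters at
distance $2$ from $C$. For the codes that we construct, not even one of them
exists; this strengthens the result of~\cite{SWK} also for $q=4$, $m\ge4$. The
second main result, Theorem~\ref{th:9}, is a non-lengthenable code with $m=2$
and $q=9$. The proofs do not depend on computer calculations.

The paper is organized in the following way. Notation and two simple lemmas are
collected in Section~\ref{s:def}. In Section~\ref{s:mates}, we reduce the case
$m\ge3$ to a problem about arrays of MDS codes, which is solved for $q\ge5$ in
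Section~\ref{s:5} and for $q=3,4$ in Section~\ref{s:34}. Section~\ref{s:9} is
devoted to the case $m=2$. The remaining open cases are listed in
Section~\ref{s:end}.

\section{Preliminaries}\label{s:def}

Throughout, $q\ge3$ is a prime power and $F:=\mathrm{GF}(q)$. The vertices of
the \emph{Hamming graph} $H(n,q)$ are the words of length $n$ over an alphabet
of size $q$, usually $F$. The distance between two words is the number of
positions where they differ, and the edges join words at distance $1$. An
$(n,M,d)_q$ \emph{code} is a set of $M$ vertices with pairwise distances at
least $d$. It obeys the Singleton bound $M\le q^{n-d+1}$ and is called
\emph{MDS} in the case of equality.

A code is \emph{$1$-perfect} if the radius-$1$ balls around its words partition
the vertex set. As in~\cite{SWK}, codes with parameters~\eqref{eq:par} are
called \emph{shortened-$1$-perfect-like}; for $m=2$, they are the
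$(q,q^{q-2},3)_q$ MDS codes. The \emph{layers} of a code $\widehat C$ of length
$n+1$ are the $q$ sets $\{\vc x:\ \vc x a\in\widehat C\}$, one for each symbol
$a$. A shortened-$1$-perfect-like code is \emph{lengthenable} if it is a layer
of a $1$-perfect code.

A \emph{mate} of a shortened-$1$-perfect-like code $C$ is a code with the same
parameters all of whose words are at distance at least $2$ from $C$.

\begin{lemma}\label{l:layers}
If a shortened-$1$-perfect-like code $C$ is a layer of a $1$-perfect code, then
the other $q-1$ layers are pairwise disjoint mates of $C$.
\end{lemma}
\begin{proof}
Two words of one layer are at distance at least $3$, and words of different
layers are at distance at least $2$. The sizes of the layers sum to
$q^{n+1-m}$. A distance-$3$ code of length $n=(q^m-q)/(q-1)$ has at most
$q^{n-m}$ words \cite[Theorem~III.3]{SWK}, so every layer has exactly this size.
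\end{proof}

\begin{lemma}\label{l:count}
Let a $(q,q^{q-2},3)_q$ code $B$ be contained in a $(q,q^{q-1},2)_q$ code $P$.
Then every vertex outside $P$ has exactly one neighbor in $B$. In particular,
all mates of $B$ are contained in $P$.
\end{lemma}
\begin{proof}
The words of $B$ have $q(q-1)q^{q-2}=q^q-|P|$ neighbors in total. These
neighbors are distinct, and none of them is in $P$.
\end{proof}

\section{Shortened-$1$-perfect-like codes without mates}\label{s:mates}

\subsection{Construction from arrays}\label{s:constr}

By a \emph{$t$-array} we mean a family $\mathcal B=(B_{\vc v})$ of
$(q,q^{q-2},3)_q$ codes, indexed by $\vc v=(v_1,\ldots,v_t)\in(F^2)^t$, such
that two codes are disjoint whenever their indices differ in exactly one
component. By cardinality, the $q^2$ codes obtained by varying one component
partition $F^q$; in particular, a $1$-array is just a partition. A \emph{mate}
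of $\mathcal B$ is a $t$-array $(B'_{\vc v})$ in which every $B'_{\vc v}$ is a
mate of $B_{\vc v}$.

The construction below follows the description of non-full-rank $1$-perfect
codes by Heden and Krotov \cite[Theorem~1]{HK}, with $(q,q^{q-2},3)_q$ codes in
place of the inner $1$-perfect codes. For $m=3$, it is a case of the
construction in \cite[Theorem~IV.2]{SWK}, from which we also borrow the choice
of words at mutual distance $2$ in the proof of~(ii).

Let $m\ge3$ and $t:=(q^{m-2}-1)/(q-1)$, so that $n=q^2t+q$. Let $\mathcal H$ be
the Hamming code of length $t$ and size $q^{t-m+2}$ (for $m=3$,
$\mathcal H=\{0\}$). We write a word of length $n$ as $\vc x\vc y$, where
$\vc y\in F^q$ and $\vc x$ consists of $t$ blocks $(x_{j,v})_{v\in F^2}$,
$j=1,\ldots,t$. Put
\[
 p(\vc x):=\Big(\sum_{v}x_{j,v}\Big)_{j=1}^t\in F^t,\qquad
 s(\vc x):=\Big(\sum_{v}x_{j,v}\,v\Big)_{j=1}^t\in (F^2)^t .
\]
The word with $1$ in position $(j,v)$ and zeros elsewhere is denoted by
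$\vc e_{j,v}$.

\begin{theorem}\label{th:constr}
For every $\vc\mu\in\mathcal H$, let
$\mathcal B^{\vc\mu}=(B^{\vc\mu}_{\vc v})$ be a $t$-array, and let
\[
 S:=\big\{\vc x\vc y:\ p(\vc x)\in\mathcal H,\
 \vc y\in B^{p(\vc x)}_{s(\vc x)}\big\}.
\]
\begin{itemize}
\item[\rm(i)] $S$ is an $(n,q^{n-m},3)_q$ code.
\item[\rm(ii)] If $S$ has a mate, then so does $\mathcal B^{\vc0}$.
\item[\rm(iii)] $F^n$ is partitioned into $q^m$ translates of $S$, including
$S$ itself.
\end{itemize}
\end{theorem}
\begin{proof}
(i) There are $q^{q^2t-m+2}$ words $\vc x$ with $p(\vc x)\in\mathcal H$, and
each is followed by $q^{q-2}$ words $\vc y$. Hence $|S|=q^{n-m}$. Suppose that
distinct words $\vc x\vc y$ and $\vc x'\vc y'$ of $S$ are at distance at most
$2$. Then $p(\vc x)=p(\vc x')$ by the minimum distance of $\mathcal H$, and
$\vc x\ne\vc x'$ by that of the inner codes. So, $\vc y=\vc y'$ and
$\vc x-\vc x'=a(\vc e_{j,v}-\vc e_{j,v'})$ with $a\ne0$, $v\ne v'$. Then
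$s(\vc x)$ and $s(\vc x')$ differ in exactly one component, and $\vc y$ belongs
to two disjoint codes, a contradiction.

(ii) Consider a word $\vc x\vc y$ with $p(\vc x)\notin\mathcal H$. For some $j$
and $a\ne0$, adding $a$ to the $j$th component of $p(\vc x)$ gives a word
$\vc\mu\in\mathcal H$. As $v$ runs through $F^2$, so does the $j$th component
of $s(\vc x+a\vc e_{j,v})$, while the other components stay fixed. One of the
corresponding codes of $\mathcal B^{\vc\mu}$ contains $\vc y$. Thus,
$\vc x\vc y$ has a neighbor in $S$.

It follows that all words of a mate $S'$ satisfy $p(\vc x)\in\mathcal H$. For
such $\vc x$, the set $S'(\vc x):=\{\vc y:\ \vc x\vc y\in S'\}$ has at most
$q^{q-2}$ elements by the Singleton bound, and $|S'|=|S|$ forces equality. So,
$S'(\vc x)$ is a mate of $B^{p(\vc x)}_{s(\vc x)}$. Now put
$\vc x(\vc v):=\sum_j(\vc e_{j,v_j}-\vc e_{j,0})$. We have
$p(\vc x(\vc v))=\vc0$ and $s(\vc x(\vc v))=\vc v$. If $\vc v$ and $\vc v'$
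differ in exactly one component, then $\vc x(\vc v)$ and $\vc x(\vc v')$ are at
distance $2$, and so $S'(\vc x(\vc v))$ and $S'(\vc x(\vc v'))$ are disjoint.
Hence the codes $S'(\vc x(\vc v))$ form a mate of $\mathcal B^{\vc0}$.

(iii) Take $q^{m-2}$ words $\vc r$, including the zero word, such that the
words $p(\vc r)$ represent the cosets of $\mathcal H$. Translate the
$\vc x$-part of $S$ by $\vc r+\vc e_{1,v}-\vc e_{1,0}$, $v\in F^2$. Translates
with different $\vc r$ are separated by $p$. Two translates with the same
$\vc r$ differ by a word of weight $2$ and are disjoint by~(i). Together, they
contain $q^n$ words.
\end{proof}

\subsection{Two families of MDS codes}\label{s:UV}

We index the positions of a word $\vc y\in F^q$ by the elements of $F$ and use
the two check sums familiar from product constructions of perfect codes
\cite{Phelps,HK}. For $a,b,c\in F$, define the \emph{cell}
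\[
 [a,b,c]:=\Big\{\vc y:\ \sum_{\alpha\ne0}y_\alpha=a,\
 \sum_{\alpha\ne0}\alpha y_\alpha=b,\ y_0=c\Big\}.
\]
All cells have size $q^{q-3}$. Adding $\varepsilon$ to $y_\alpha$,
$\alpha\ne0$, adds $(\varepsilon,\alpha\varepsilon)$ to $(a,b)$. Therefore, a
word of $[a,b,c]$ has exactly one neighbor in each of the cells
\begin{equation}\label{eq:adj}
 [a',b',c],\quad a'\ne a,\ b'\ne b,\qquad\text{and}\qquad
 [a,b,c'],\quad c'\ne c,
\end{equation}
and no other neighbors. For a permutation $\pi$ of $F$, let
\[
 U(a,\pi):=\bigcup_{b\in F}[a,b,\pi(b)],\qquad
 V(b,\pi):=\bigcup_{a\in F}[a,b,\pi(a)].
\]
Two distinct words of $U(a,\pi)$ differ in at least two nonzero positions. If
they differ in exactly two, then their second check sums differ, and so do
their symbols $y_0$. Thus, $U(a,\pi)$ is a $(q,q^{q-2},3)_q$ code. The
automorphism of $H(q,q)$ that puts $\alpha y_\alpha$ in position $1/\alpha$,
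$\alpha\ne0$, exchanges $[a,b,c]$ with $[b,a,c]$. So, every statement about the
codes $U$ has a counterpart for the codes $V$.

For general $q$, we do not classify the mates of these codes. It will be enough
to know how a mate is distributed over the cells.

\begin{lemma}\label{l:profile}
Let $B'$ be a mate of $U(a_0,\pi)$.
\begin{itemize}
\item[\rm(i)] $B'$ meets only cells of the form $[a,b,\pi(b)]$, and the number
$w(a):=|B'\cap[a,b,\pi(b)]|$ does not depend on $b$. Moreover, $w(a_0)=0$ and
$\sum_a w(a)=q^{q-3}$.
\item[\rm(ii)] If $q\in\{3,4\}$, then $B'=U(a,\pi)$ for some $a\ne a_0$.
\end{itemize}
The same is true for $V(b_0,\pi)$, with the first two indices of the cells
interchanged.
\end{lemma}
\begin{proof}
(i) By~\eqref{eq:adj}, the set $P:=\bigcup_aU(a,\pi)$ is a $(q,q^{q-1},2)_q$
code. By Lemma~\ref{l:count}, $B'\subset P$, and every vertex outside $P$ has
exactly one neighbor in $B'$. Let $w(a,b):=|B'\cap[a,b,\pi(b)]|$. Counting the
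edges between $B'$ and $[a,b,\pi(b')]$, $b'\ne b$, we get
\[
 w(a,b)+\sum_{a'\ne a}w(a',b')=q^{q-3}.
\]
By the Singleton bound, each value of $y_0$ occurs in at most $q^{q-3}$ words
of $B'$, and hence in exactly $q^{q-3}$ words. This means that
$\sum_{a'}w(a',b')=q^{q-3}$. Comparing the two equations gives
$w(a,b)=w(a,b')$. Finally, $w(a_0)=0$ because $B'$ is disjoint from
$U(a_0,\pi)$.

(ii) We need to show that $w$ has only one nonzero value. For $q=3$, this
follows from $\sum_aw(a)=1$. Let $q=4$, and fix $b$. The four words of $B'$
with $y_0=\pi(b)$ differ pairwise in all three other positions. On these words,
each of the two symbols $y_\alpha$, $\alpha\notin\{0,1\}$, is therefore a
bijective function of $y_1$. The $24$ permutations of $\mathrm{GF}(4)$ are
$\lambda y_1+\mu$ and $\lambda y_1^2+\mu$, $\lambda\ne0$. If exactly one of our
two functions were quadratic, the term with $y_1^2$ would not cancel in the
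identity $\sum_{\alpha\ne0}\alpha y_\alpha=b$; if both were, the term with
$y_1$ would not. So both are affine, and $\sum_{\alpha\ne0}y_\alpha$ is an
affine function of $y_1$. It omits the value $a_0$, hence is constant.
\end{proof}

We call $w$ the \emph{profile} of the mate.

\subsection{Partitions without mates}\label{s:5}

Let $L:F\times F\to F$ be a latin square. Consider the $q+q(q-1)=q^2$ codes
\begin{equation}\label{eq:part}
 V_d:=V(d,L(\cdot,d)),\quad d\in F,\qquad\qquad
 U_{a,u}:=U(a,L(u,\cdot)),\quad a,u\in F,\ a\ne u.
\end{equation}
Given a cell $[a,b,c]$, find $u$ from $L(u,b)=c$. The cell lies in $V_b$ if
$u=a$ and in $U_{a,u}$ otherwise. So, the codes~\eqref{eq:part} cover $F^q$,
and by cardinality they form a partition. Each symbol $c$ defines a permutation
$\tau_c$ of $F$ by the rule $L(a,\tau_c(a))=c$.

\begin{lemma}\label{l:2tr}
If the permutations $\tau_c$, $c\in F$, include the identity and generate a
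$2$-transitive group, then the partition~\eqref{eq:part} has no mate.
\end{lemma}
\begin{proof}
Suppose that mates $V'_d$ and $U'_{a,u}$ of the codes~\eqref{eq:part} partition
$F^q$. Denote their profiles by $w(d,\cdot)$ and $w_{a,u}(\cdot)$,
respectively. Take any $a,u,c\in F$ and consider the cell $[a,\tau_c(u),c]$. By
Lemma~\ref{l:profile}, it can meet $V'_d$ only if $L(a,d)=c$, i.e.,
$d=\tau_c(a)$. It can meet $U'_{a',u'}$ only if $L(u',\tau_c(u))=c$, i.e.,
$u'=u$. Counting the words of the cell, we find
\[
 w\big(\tau_c(a),\tau_c(u)\big)=q^{q-3}-\sum_{a'\ne u}w_{a',u}(a).
\]
The right side does not depend on $c$. Since one of the $\tau_c$ is the
identity, $w(\tau_c(a),\tau_c(u))=w(a,u)$ for all $a$, $u$, $c$. By
$2$-transitivity, $w(d,b)$ is the same integer $w^*$ for all $b\ne d$. As
$w(d,d)=0$ and $\sum_bw(d,b)=q^{q-3}$, we obtain $(q-1)w^*=q^{q-3}$. This is
impossible because $q-1$ is greater than $1$ and coprime to $q$.
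\end{proof}

\begin{corollary}\label{c:5}
For every prime power $q\ge5$, there is a $1$-array without mates.
\end{corollary}
\begin{proof}
Label the elements of $F$ by the residues modulo $q$. Let $\gamma$ be the cycle
$i\mapsto i+1$, and let $\delta$ be the transposition of $0$ and $1$. The
permutation $i\mapsto\gamma^3(\delta(i))$ increases every label by $2$, $3$, or
$4$. Since $q\ge5$, the permutations $\id$, $\gamma$, $\gamma^3\delta$ are the
rows of a latin rectangle. By M.~Hall's theorem~\cite{Hall}, every $k\times q$
latin rectangle on $q$ symbols can be completed to a latin square. Denote the
rows of a completion by $\tau_c$, $c\in F$, and let $L(a,b)$ be the unique $c$
such that $\tau_c(a)=b$. Then $L$ is a latin square. The group generated by the
$\tau_c$ contains $\gamma$ and $\delta$, so it is the symmetric group, and
Lemma~\ref{l:2tr} applies.
\end{proof}

\subsection{Alphabets of size $3$ and $4$}\label{s:34}

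For $q=3$, every $1$-array has a mate \cite[Section~IV-C]{SWK}. We therefore
pass to two dimensions, where the mates of the rows have to be consistent with
those of the columns.

\begin{lemma}\label{l:34}
For $q\in\{3,4\}$, there is a $2$-array without mates.
\end{lemma}
\begin{proof}
Choose $\lambda_0\in F\setminus\{0,1\}$, and put $\lambda_i:=1$ for
$i\in F\setminus\{0\}$. For $(i,r),(j,k)\in F^2$, let $B_{(i,r),(j,k)}$ be the
union of the cells $[a,b,c]$ that satisfy the two equations
\begin{equation}\label{eq:arr}
 c=b+\lambda_i(a+r+j),\qquad\qquad
 k+i=\begin{cases}a&\text{if }j\ne0,\\ b&\text{if }j=0.\end{cases}
\end{equation}
It is a code of type $U$ if $j\ne0$ and of type $V$ if $j=0$. Two codes of the
same row $(i,r)$ are separated by the first equation if their values of $j$
differ, and by the second one otherwise. Two codes of the same column $(j,k)$
are separated by the second equation if their values of $i$ differ, and by the
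first one otherwise. So, we have a $2$-array.

Consider its $q\times q$ subarray $D_{ij}:=B_{(i,-i),(j,-j)}$. Let
$\pi_i(a):=\lambda_ia$. Since $\lambda_i i=i$ for every $i$,
equations~\eqref{eq:arr} give
\[
 D_{i0}=V(i,\pi_i),\qquad D_{ij}=U(i-j,\id),\quad j\ne0.
\]
Assume that the array has a mate. By Lemma~\ref{l:profile}(ii), the
corresponding codes of the mate are
\[
 D'_{i0}=V(b_i,\pi_i),\quad b_i\ne i,\qquad\qquad
 D'_{ij}=U(a_{ij},\id),\quad j\ne0.
\]
The codes $D'_{i0}$ are pairwise disjoint, so $(b_i)_{i\in F}$ is a permutation
of $F$.

Put $a_{i0}:=b_i/\lambda_i$. The cell $[a_{i0},b_i,b_i]$ lies both in $D'_{i0}$
and in $U(a_{i0},\id)$; hence $a_{i0}\ne a_{ij}$ for $j\ne0$. Together with the
disjointness of the codes $D'_{ij}$, $j\ne0$, in each row and column, this shows
that all rows of the matrix $(a_{ij})$ and all its columns with $j\ne0$ are
permutations of $F$. Then each symbol occurs exactly once in column $0$ as
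well. The two permutations $(b_i)$ and $(b_i/\lambda_i)$ agree at every
$i\ne0$, so they also agree at $i=0$. But $b_0=b_0/\lambda_0$ contradicts
$b_0\ne0$ and $\lambda_0\ne1$.
\end{proof}

\subsection{Existence for $m\ge3$}

\begin{theorem}\label{th:main}
Let $q\ge3$ be a prime power, $m\ge3$, $(q,m)\ne(3,3)$, and $n=(q^m-q)/(q-1)$.
Then there is an $(n,q^{n-m},3)_q$ code that cannot be lengthened to a
$1$-perfect code. If also $(q,m)\ne(4,3)$, then the code can be chosen so that
it has no mate and $F^n$ is partitioned into its translates.
\end{theorem}
\begin{proof}
The case $(q,m)=(4,3)$ is contained in \cite[Theorem~IV.3]{SWK}. If $q\ge5$,
take the $1$-array $(B_v)$ from Corollary~\ref{c:5} and form the $t$-array
$(B_{v_1+\cdots+v_t})$. If $q\in\{3,4\}$ and $m\ge4$, then $t\ge2$; take the
$2$-array from Lemma~\ref{l:34} and form the $t$-array
$(B_{v_1,\,v_2+\cdots+v_t})$. In both cases, the $t$-array has no mate, because
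setting the additional components to zero would give a mate of the initial
array. Use it as $\mathcal B^{\vc\mu}$ for all $\vc\mu$ in
Theorem~\ref{th:constr}. The resulting code $S$ has no mate, and its translates
partition $F^n$. By Lemma~\ref{l:layers}, it is not lengthenable.
\end{proof}

The shortest codes obtained for $q=3$ and $q=5$ have parameters
$(39,3^{35},3)_3$ and $(30,5^{27},3)_5$.

\begin{corollary}
For a fixed prime power $q\ge3$, the number of inequivalent
shortened-$1$-perfect-like codes without mates grows doubly exponentially in the
length.
\end{corollary}
\begin{proof}
In the proof above, we may apply a permutation of $F^2$ to the index $v_1$,
independently for each $\vc\mu\in\mathcal H$. This gives
$((q^2)!)^{q^{t-m+2}}$ different codes without mates, where $t=(n-q)/q^2$. An
equivalence class, i.e., an orbit of the automorphism group of $H(n,q)$,
contains at most $n!\,(q!)^n$ codes.
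\end{proof}

\section{A non-lengthenable MDS code}\label{s:9}

In this section, $m=2$ and $q=9$. Partitions of a vector space into subspaces
are a classical source of additive $1$-perfect codes, see~\cite{Lin}. We glue
together pieces of four shortened codes of this kind. As in~\eqref{eq:arr}, two
defining equations are switched independently of each other.

\subsection{Construction}

The alphabet is now $E:=\mathrm{GF}(3)^2$. A word of length $9$ is written as
$\vc v\,(y,y')(z,z')$, where $\vc v\in E^7$. By means of the dot product, we
identify linear forms $E^7\to\mathrm{GF}(3)$ with words of $E^7$; the
\emph{weight} of a form is the number of its nonzero symbols. Let $\iota$ be the
permutation $(3\,4)(5\,6)$ of the positions. Define
\[
\begin{array}{r@{\ }c@{\ }l@{\qquad}r@{\ }c@{\ }l}
Y  &:=&10\ 10\ 10\ 10\ 10\ 10\ 10, & Z  &:=&01\ 01\ 01\ 01\ 01\ 01\ 10,\\
Y_0&:=&01\ 22\ 21\ 12\ 11\ 02\ 01, & Z_0&:=&21\ 11\ 20\ 22\ 12\ 10\ 01,\\
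Y_1&:=&01\ 22\ 12\ 21\ 02\ 11\ 01, & Z_1&:=&21\ 11\ 22\ 20\ 10\ 12\ 01.
\end{array}
\]
The permutation $\iota$ fixes $Y$ and $Z$ and exchanges $Y_0$ with $Y_1$ and
$Z_0$ with $Z_1$. For $a,b\in\{0,1\}$, let $C_{ab}$ be the additive code
defined by
\begin{equation}\label{eq:Cab}
 y=Y(\vc v),\qquad z=Z(\vc v),\qquad y'=Y_a(\vc v),\qquad z'=Z_b(\vc v).
\end{equation}
Our code $C$ consists of the words that satisfy~\eqref{eq:Cab} with
\begin{equation}\label{eq:ab}
 a=y^2,\qquad b=z^2 ,
\end{equation}
the squares being taken in $\mathrm{GF}(3)$.

\begin{lemma}\label{l:C}
$C$ is a $(9,9^7,3)_9$ code.
\end{lemma}
\begin{proof}
We first check that each $C_{ab}$ has minimum distance $3$, i.e., that the
syndromes
\[
 \big(Y(\vc v)-y,\ Z(\vc v)-z;\ Y_a(\vc v)-y',\ Z_b(\vc v)-z'\big)
\]
of the words of weight $1$ are nonzero and distinct. In view of $\iota$, we may
assume $a=0$. Positions $7$, $8$, and $9$ give the nonzero syndromes of the
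forms $(c,c;c',c')$, $(c,0;c',0)$, and $(0,c;0,c')$, respectively, each once. A
symbol $\pm e\ne00$ in one of the positions $1,\ldots,6$ gives $\pm(e;g)$, where
$g$ is listed below, position by position.
\[
\begin{array}{c|c|c}
 e & b=0 & b=1\\ \hline
 10 & 02\ 21\ 22\ 12\ 11\ 01 & 02\ 21\ 22\ 12\ 11\ 01\\
 01 & 11\ 21\ 10\ 22\ 12\ 20 & 11\ 21\ 12\ 20\ 10\ 22\\
 11 & 10\ 12\ 02\ 01\ 20\ 21 & 10\ 12\ 01\ 02\ 21\ 20\\
 12 & 21\ 00\ 12\ 20\ 02\ 11 & 21\ 00\ 10\ 22\ 01\ 12
\end{array}
\]
Each list consists of six different pairs. For $e=10$, $01$, $11$, it contains
no multiple of $e$, so there is no coincidence with positions $8$, $9$, $7$.

Every $\vc v$ extends to exactly one word of $C$, so $|C|=9^7$. Suppose that two
distinct words of $C$ are at distance at most $2$. Their $\vc v$-parts differ,
so they agree in at least one of the last two positions. If they agree in both,
they lie in the same $C_{ab}$, which is impossible. Otherwise, their
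$\vc v$-parts are adjacent and have the same values of $(Y,Y_a)$ for some $a$,
or of $(Z,Z_b)$ for some $b$. This again produces two words of one $C_{ab}$ at
distance at most $2$.
\end{proof}

From now on, whenever $y$ or $z$ is given, $a$ or $b$ is understood to be
defined by~\eqref{eq:ab}. Put
\[
 \kappa_{ab}:=(-1)^{a+b},\qquad h:=Y+Z,\qquad h_{ab}:=Y_a+Z_b-\kappa_{ab}Y .
\]
In each position, the symbols of $h$ and $h_{ab}$ form a basis of $E$. Let
$\vc l_{ab}$ and $\vc k_{ab}$ be the words formed by the dual bases: in each
position, $(h,h_{ab})$ takes the value $(1,0)$ on the symbol of $\vc l_{ab}$ and
the value $(0,1)$ on the symbol of $\vc k_{ab}$. Explicitly,
$h=11\ 11\ 11\ 11\ 11\ 11\ 20$ and
\[
\begin{array}{r@{\ }c@{\ }l@{\qquad}r@{\ }c@{\ }l}
h_{00}&=&12\ 20\ 01\ 21\ 10\ 02\ 22, & h_{01}&=&02\ 10\ 20\ 12\ 01\ 21\ 12,\\
\vc l_{00}&=&22\ 01\ 10\ 22\ 01\ 10\ 21, &
\vc l_{01}&=&10\ 01\ 01\ 22\ 10\ 22\ 22,\\
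\vc k_{00}&=&21\ 21\ 21\ 12\ 12\ 12\ 02, &
\vc k_{01}&=&12\ 12\ 21\ 21\ 21\ 12\ 02.
\end{array}
\]
Applying $\iota$ changes the indices $00$ and $01$ to $11$ and $10$,
respectively. From these words, one finds the values
\begin{equation}\label{eq:val}
\begin{array}{c|cccc}
 & Y & Z & Y_a & Z_b\\ \hline
 \vc k_{ab} & 0 & 0 & -1 & -1\\
 \vc l_{ab} & -1 & -1 & -\kappa_{ab} & 0
\end{array}
\end{equation}
and the relations
\begin{equation}\label{eq:rel}
 \vc l_{00}-\vc l_{11}=-(\vc k_{00}-\vc k_{11})-(\vc k_{01}-\vc k_{10}),\qquad
 \vc l_{01}-\vc l_{10}=(\vc k_{00}-\vc k_{11})-(\vc k_{01}-\vc k_{10}).
\end{equation}

Let $P$ be the set of words such that
\begin{equation}\label{eq:P}
 h(\vc v)=y+z,\qquad h_{ab}(\vc v)=y'+z'-\kappa_{ab}y .
\end{equation}
Any eight symbols can be completed to a word of $P$ in exactly one way. If the
missing symbol is in $\vc v$, this follows from the basis property. If it is
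$(y,y')$, the first equation determines $y$, hence $a$, and then the second one
determines $y'$; similarly for $(z,z')$. Thus, $P$ is a $(9,9^8,2)_9$ code, and
it contains $C$.

\subsection{The mates of the code}

Fix a mate $C'$ of $C$. We will show that its words satisfy $y=Y(\vc v)$. No
algebraic structure can be assumed for $C'$, so we work with its Fourier
transform.

By Lemma~\ref{l:count}, $C'\subset P$, every vertex outside $P$ has one neighbor
in $C'$, and the vertices of $P$ have none. The translation
$\theta:(y',z')\mapsto(y'+1,z'-1)$ preserves $P$. Let $\omega$ be a primitive
complex cube root of unity, let $\chi$ be the characteristic function of $C'$,
and put
\[
 f(\vc x):=\chi(\vc x)+\omega^{-1}\chi(\theta\vc x)
 +\omega^{-2}\chi(\theta^2\vc x).
\]
Then $f$ vanishes outside $P$, and $f(\theta\vc x)=\omega f(\vc x)$. It equals
$1$ on $C'$, because $\theta$ and $\theta^2$ change only two symbols. The sum of
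$f$ over the neighbors of any vertex is $0$. A character of $E^9$ that is
nontrivial in exactly $i$ positions is an eigenfunction of $H(9,9)$ with
eigenvalue $72-9i$. Hence $f$ is a linear combination of characters that are
nontrivial in exactly $8$ positions. Write
\[
 f=\sum_u f_u(y,y',z,z')\,\omega^{u(\vc v)},
\]
where $u$ runs over the linear forms on $E^7$. Then $f_u=0$ if $u$ has weight at
most $5$. If $u$ has weight $7$, then every character occurring in $f_u$ depends
on only one of the last two positions and is multiplied by $\omega$ under
$\theta$. So, for some functions $\alpha_u$ and $\beta_u$,
\begin{equation}\label{eq:f7}
 f_u=\alpha_u(y)\,\omega^{y'}+\beta_u(z)\,\omega^{-z'}.
\end{equation}
For forms $u$ of weight less than $7$, we set $\alpha_u=\beta_u=0$. Finally,
since $f$ is supported on the set~\eqref{eq:P}, for all $u$ and all
$c,c'\in\mathrm{GF}(3)$ we have
\begin{equation}\label{eq:shift}
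 f_{u+ch+c'h_{ab}}(y,y',z,z')
 =f_u(y,y',z,z')\,\omega^{-c(y+z)-c'(y'+z'-\kappa_{ab}y)} .
\end{equation}

\begin{lemma}\label{l:partner}
Fix $y$ and $z$, and assume that $\alpha_u(y)\ne0$ or $\beta_u(z)\ne0$. Then the
form
\[
 u^*:=u+u(\vc l_{ab})\,h+u(\vc k_{ab})\,h_{ab}
\]
has weight $7$. Moreover, $\alpha_u(y)\ne0$ implies $u(\vc k_{ab})=1$, and
$\beta_u(z)\ne0$ implies $u(\vc k_{ab})=-1$.
\end{lemma}
\begin{proof}
We have $f_u(y,y',z,z')\ne0$ for some $y'$, $z'$. By~\eqref{eq:shift}, all nine
forms $u+ch+c'h_{ab}$ have weight at least $6$. The $i$th symbol of such a form
vanishes for exactly one pair $(c,c')$, namely, $-(u_i\cdot l_i,\,u_i\cdot k_i)$,
where $u_i$, $l_i$, $k_i$ are the $i$th symbols of $u$, $\vc l_{ab}$,
$\vc k_{ab}$. These seven pairs are therefore distinct, and they are nonzero
because $u$ has weight $7$. As the sum of all pairs is zero, the only remaining
nonzero pair is $(c,c')=(u(\vc l_{ab}),u(\vc k_{ab}))$. So, this pair is nonzero
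and $u^*$ has weight $7$.

Substitute~\eqref{eq:f7}, for $u$ and $u^*$, into~\eqref{eq:shift}. Suppose that
$c'=0$. Then $c\ne0$, and the relation between $f_u$ and $f_{u+ch}$ does not
involve $a$, $b$. It gives $\alpha_{u^*}(y)=\alpha_u(y)\omega^{-c(y+z)}$ and
$\beta_{u^*}(z)=\beta_u(z)\omega^{-c(y+z)}$ for all values of $y$ and $z$.
Varying $z$ in the first equation and $y$ in the second one, we get
$\alpha_u=\beta_u=0$, contrary to the hypothesis. So, $c'=\pm1$. If $c'=-1$,
then $\alpha_u(y)$ occurs in the right side of~\eqref{eq:shift} with the
character $\omega^{2y'+z'}$, which is absent from the left side; hence
$\alpha_u(y)=0$. If $c'=1$, the character $\omega^{-y'-2z'}$ shows in the same
way that $\beta_u(z)=0$.
\end{proof}

For a linear form $w$, denote
\[
 A(w,y):=\alpha_{w-Y_a}(y),\qquad B(w,z):=\beta_{w+Z_b}(z),\qquad
 T_{ab}w:=w+w(\vc l_{ab})\,h+\kappa_{ab}Z .
\]
If $w'=T_{ab}w$, then $w'(\vc l_{ab})=-w(\vc l_{ab})-\kappa_{ab}$
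by~\eqref{eq:val}, and so $w=w'+w'(\vc l_{ab})h+\kappa_{ab}Y$. Thus, $T_{ab}$
acts as a permutation on each coset of the space $\langle Y,Z\rangle$.

\begin{lemma}\label{l:AB}
For all $w$, $y$, $z$, and for $w'=T_{ab}w$,
\begin{equation}\label{eq:AB}
 A(w,y)\,\omega^{-w(\vc l_{ab})y}=B(w',z)\,\omega^{-w'(\vc l_{ab})z}.
\end{equation}
If the two sides are nonzero, then $w(\vc k_{ab})=0$.
\end{lemma}
\begin{proof}
Let $u:=w-Y_a$, $u':=w'+Z_b$, and $c:=w(\vc l_{ab})+\kappa_{ab}$. From the
definitions and~\eqref{eq:val},
\[
 u'=u+ch+h_{ab},\quad u(\vc l_{ab})=c,\quad
 u'(\vc l_{ab})=w'(\vc l_{ab})=-c,\quad
 u(\vc k_{ab})-1=u'(\vc k_{ab})+1=w(\vc k_{ab}).
\]
There is nothing to prove if $\alpha_u(y)=\beta_{u'}(z)=0$. If
$\alpha_u(y)\ne0$, then Lemma~\ref{l:partner} gives $w(\vc k_{ab})=0$ and
$u^*=u'$. If $\beta_{u'}(z)\ne0$, it gives $w(\vc k_{ab})=0$ and $(u')^*=u$. In
either case, both $u$ and $u'$ have weight $7$. Comparing the coefficients of
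$\omega^{-z'}$ in~\eqref{eq:shift}, we get
$\beta_{u'}(z)=\alpha_u(y)\,\omega^{\kappa_{ab}y-c(y+z)}$, which
is~\eqref{eq:AB}.
\end{proof}

\begin{lemma}\label{l:period}
$A(w+Y,y)=\omega^{-y}A(w,y)$ for all $w$ and $y$.
\end{lemma}
\begin{proof}
It suffices to consider $w$ in a coset $W$ of $\langle Y,Z\rangle$ such that $A$
is not identically zero on $W\times\mathrm{GF}(3)$. By~\eqref{eq:AB} with $z=0$,
the function $B(\cdot,0)$ is not identically zero on $W$, and then neither is
$A(\cdot,y)$, for each $y$.

We first show that for $w\in W$, the value $w(\vc l_{ab})$ does not depend on
$a$ and $b$. By~\eqref{eq:val}, the values $w(\vc k_{ab})$ and
$w(\vc l_{10})-w(\vc l_{11})$ are constant on $W$. By Lemma~\ref{l:AB}, all four
constants $w(\vc k_{ab})$ are zero. So, \eqref{eq:rel} yields
$w(\vc l_{00})=w(\vc l_{11})$ and $w(\vc l_{01})=w(\vc l_{10})$. Now choose
$w\in W$ with $A(w,1)\ne0$. Both $y=1$ and $y=2$ correspond to $a=1$, so the
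right side of~\eqref{eq:AB} is the same for them. Hence
$A(w,2)=A(w,1)\,\omega^{w(\vc l_{1b})}$ for $b=0$ and for $b=1$. This gives
$w(\vc l_{10})=w(\vc l_{11})$ for the chosen $w$, and therefore on all of $W$.

Denote the common value $w(\vc l_{ab})$ by $\ell(w)$, and put
$A^*(w,y):=A(w,y)\,\omega^{-\ell(w)y}$. We have $\ell(w+Y)=\ell(w)-1$ and
$\kappa_{1-a,b}=-\kappa_{ab}$, so
\[
 T_{1-a,b}(w+\kappa_{ab}Y)
 =w+\kappa_{ab}Y+(\ell(w)-\kappa_{ab})h-\kappa_{ab}Z=T_{ab}w .
\]
If $\tilde y^2\ne y^2$, then two applications of~\eqref{eq:AB} with the same $z$
give
\[
 A^*(w,y)=A^*(w+\kappa_{ab}Y,\tilde y).
\]
Here $z$ is arbitrary, so $\kappa_{ab}$ takes both values $\pm1$. Consequently,
$A^*(w+Y,\tilde y)=A^*(w-Y,\tilde y)$ for all $w\in W$ and all $\tilde y$. Thus,
$A^*$ is invariant under adding $2Y$, and hence $Y$, to its first argument. This
is the required identity.
\end{proof}

\begin{theorem}\label{th:9}
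The $(9,9^7,3)_9$ MDS code $C$ defined by~\eqref{eq:Cab} and~\eqref{eq:ab}
cannot be lengthened to a $1$-perfect $(10,9^8,3)_9$ code.
\end{theorem}
\begin{proof}
Let $C'$ be any mate of $C$, and let $f$ be as above. Summation of $f$ over the
last position leaves only the characters that are nontrivial in each of the
first eight positions. Therefore,
\[
 g(\vc v,y,y'):=\sum_{z,z'}f(\vc v,y,y',z,z')
 =9\,\omega^{y'-Y_a(\vc v)}\sum_wA(w,y)\,\omega^{w(\vc v)} .
\]
Replacing $w$ by $w+Y$ and using Lemma~\ref{l:period}, we get
$g=\omega^{Y(\vc v)-y}g$. So, $g$ vanishes unless $y=Y(\vc v)$. A word of $P$ is
determined by its first eight symbols, and $f$ vanishes outside $P$. Hence $g$
equals $1$ on the first eight symbols of any word of $C'$. We conclude that all
words of $C'$ satisfy $y=Y(\vc v)$.

If $C$ were lengthenable, then by Lemmas~\ref{l:layers} and~\ref{l:count}, $C$
and eight of its mates would partition $P$. All words of $P$ would then satisfy
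$y=Y(\vc v)$. This is false, because the first eight symbols of a word of $P$
can be chosen arbitrarily.
\end{proof}

By the results of \cite{KKO} and \cite[Section~IV-C]{SWK} quoted in the
introduction, there is no such code over an alphabet of size less than $9$.

\section{Concluding remarks}\label{s:end}

For $m\ge3$ and a prime power $q$, Theorem~\ref{th:main} and~\cite{Bla} decide
whether all shortened-$1$-perfect-like codes are lengthenable, with one
exception: we have not settled the parameters $(12,3^9,3)_3$. For them, the
construction of Section~\ref{s:constr} has $t=1$, while Lemma~\ref{l:34}
requires $t\ge2$. We also do not know whether a $(20,4^{17},3)_4$ code without
mates exists.

For $m=2$, we have shown that non-lengthenable codes exist and that $q=9$ is the
first alphabet size where they occur. The example does not have the stronger
property of Section~\ref{s:mates}, since $\theta C$ and $\theta^2C$ are mates of
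$C$. The question remains open for $q>9$. Gluing additive codes may work for
other proper prime powers, but it depends on proper nontrivial subgroups of the
alphabet, so prime values of $q$ will need a different approach.

\end{document}
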